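\documentclass[10pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Td}{\mathrm{Td}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\lra}{\longrightarrow}

\title[Griffiths heights and semihomogeneous singularities]{Griffiths heights of pencils of hypersurfaces with semihomogeneous singularities: \\ a short proof of Mordant's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Mordant's formula for the stable Griffiths height of the middle cohomology of a pencil of hypersurfaces whose fibers have semihomogeneous singularities. On the semistable model obtained by a base change and one blow-up, the bundle of relative logarithmic differentials is the cokernel of the conormal map of the hypersurface, twisted by the exceptional divisor. This is checked in a single chart, and it turns each local term of the formula into a combination of coefficients of $(1-z)^N/(1-\delta z)$. The main external inputs are Steenbrink's theorem, Riemann--Roch and the weak Lefschetz theorem. The method also shows that the formula holds when a fiber has several singular points of arbitrary multiplicities.
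\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Pencils of projective hypersurfaces with semihomogeneous singularities}

A point of a hypersurface is a \emph{semihomogeneous singularity} if it is singular and its projective tangent cone is smooth. For positive integers $N$ and $\delta$, put
\begin{equation}\label{w}
w_{N,\delta}:=\frac{(N\delta+1)(\delta-1)^N+(-1)^N(\delta^2-1)}{12\,\delta^2}.
\end{equation}
Throughout, $C$ is a connected smooth projective complex curve, with generic point $\eta$. The following result was announced by Mordant in \cite{Mor25a} and proved in \cite[Theorem 1.1]{Mor25b}.

\begin{theorem}\label{thmP}
Let $E$ be a vector bundle of rank $N+1\geq 2$ on $C$, and let $H$ be a smooth horizontal hypersurface of relative degree $d\geq 2$ in $\PP(E)=\mathrm{Proj}_C\, S^\bullet E^\vee$. Suppose that $H\to C$ has a finite set $\Sigma$ of critical points, lying in distinct fibers, and that each $P\in\Sigma$ is a semihomogeneous singularity of its fiber, of multiplicity $\delta_P$. Then
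\begin{equation}\label{P1}
\sum_{P\in\Sigma}(\delta_P-1)^N=(N+1)(d-1)^N\,\hgt_{int}(H/C)
\end{equation}
and
\begin{equation}\label{P2}
\hgt_{GK,stab}\big(\HH^{N-1}(H_\eta/C_\eta)\big)=-(N+1)\,w_{N,d}\,\hgt_{int}(H/C)+\sum_{P\in\Sigma}w_{N,\delta_P}.
\end{equation}
\end{theorem}

Here $\hgt_{int}(H/C):=\int_H\xi^N$, where $\xi:=-c_1(\Omega^1_{\PP(E)/C})/(N+1)$. The Griffiths heights $\hgt_{GK}$ and $\hgt_{GK,stab}$ are defined in \ref{heights}.

\subsection{Main theorem}

As in \cite{Mor25b}, Theorem \ref{thmP} is deduced from a statement in which $\PP(E)$ is replaced by any smooth pencil.

\subsubsection{Notation}\label{notation}
Let $\pi:X\to C$ be a smooth projective morphism of pure relative dimension $N\geq1$, and let $H\subset X$ be a smooth hypersurface. We write $\Sigma$ for the set of critical points of $\pi_{|H}$, and $\delta_P\geq 2$ for the multiplicity of the fiber $H_{\pi(P)}$ at $P\in\Sigma$. We assume:
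\begin{enumerate}[(i)]
\item $\Sigma$ is finite;
\item points of $\Sigma$ that lie in the same fiber have the same multiplicity;
\item each $P\in\Sigma$ is a semihomogeneous singularity of $H_{\pi(P)}$.
\end{enumerate}
Put $\Delta:=\pi(\Sigma)$, $L:=\cO_X(H)$, and
$$\ell:=c_1(L),\qquad c_k:=c_k(\Omega^1_{X/C}),\qquad \gamma:=(1-\ell)^{-1}c(\Omega^1_{X/C}).$$
The component $\gamma_k\in\CH^k(X)$ of $\gamma$ satisfies
\begin{equation}\label{rec}
\gamma_k=c_k+\ell\,\gamma_{k-1}.
\end{equation}

\subsubsection{}
The main theorem of \cite{Mor25b} (Theorem 1.2 there) is the following. It is stated there with $\pi_{|\Sigma}$ injective, and the weaker condition (ii) is mentioned in a footnote.

\begin{theorem}\label{thmX}
In the setting of \ref{notation}, we have in $\CH_0(X)$:
\begin{equation}\label{X1}
\sum_{P\in\Sigma}(\delta_P-1)^N[P]=\gamma_{N+1}.
\end{equation}
If $L$ is $\pi$-ample, then moreover
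\begin{multline}\label{X2}
\hgt_{GK,stab}\big(\HH^{N-1}(H_\eta/C_\eta)\big)
=\hgt_{GK}\big(\HH^{N-1}(X/C)\big)-\hgt_{GK}\big(\HH^{N}(X/C)\big)\\
+\hgt_{GK}\big(\HH^{N+1}(X/C)\big)+\frac1{12}\int_X(c_1\gamma_N-\ell\,c_N)+\sum_{P\in\Sigma}w_{N,\delta_P}.
\end{multline}
\end{theorem}

\subsubsection{}
Section \ref{secP} derives Theorem \ref{thmP} from Theorem \ref{thmX}. Section \ref{secAux} contains two general formulas, Section \ref{secModel} describes the semistable model, and Section \ref{secProof} proves Theorem \ref{thmX}. Section \ref{secExtra}, which is not needed for either theorem, shows that (ii) can be dropped.

\subsection{Discussion}

We keep the outline of Mordant's proof. The covering $C'\to C$ and the semistable model $Y\to C'$ of Section \ref{secModel} are those of \cite[Section 4]{Mor25b}. The reduction of the height to Chern numbers, by means of Steenbrink's theory, Riemann--Roch and weak Lefschetz, comes from \cite{Mor24}.

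What changes is the computation of these Chern numbers, which takes up most of \cite{Mor25b}. That paper builds a second, non-reduced model over $C$ and a morphism from $Y$ to it, and compares the logarithmic differentials of the two models (Proposition 5.1 and Section 7 there). It then returns from the second model to $H$ through formulas, adapted from \cite{Mor24}, for the Chern classes of blow-ups and of logarithmic bundles. An Euler characteristic is computed separately. We replace all of these steps by the exact sequence \eqref{key}, which expresses the logarithmic differentials of $Y/C'$ in terms of bundles on $X$. No result of \cite{Mor24, Mor25a, Mor25b} is used.

The sequence \eqref{key} rests on a relative form of a familiar fact: if $b:\widetilde M\to M$ is the blow-up of a point of a manifold, with exceptional divisor $Z$, then $\Omega^1_{\widetilde M}(\log Z)\simeq b^*\Omega^1_M(Z)$. Proposition \ref{RR} is not new either. Up to the form of its last term, it is a special case of \cite[Theorem 4.2.3]{Mor24}. We prove it in full, following Mumford's computation for families of curves \cite{Mum77}. The identity \eqref{LW} in its proof is known from \cite{LW90} and \cite{BCOV94}; see also \cite{EFM21}.

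Recent work treats related questions for arbitrary isolated singularities. Park \cite[Section 6]{Par26} computes the Griffiths height of a linear pencil of projective hypersurfaces with smooth total space, in terms of the Hodge filtration and the monodromy on the cohomology of the Milnor fibers. Eriksson and Freixas i Montplet \cite{EF26} use mixed Hodge modules to express the local asymptotics of the BCOV invariant through the spectrum. Becerra, Katzarkov and Lupercio \cite{BKL26} compute the second moment of the spectrum by a logarithmic Libgober--Wood formula. These works allow more general singularities than we do. The proof below needs neither vanishing cycles nor the spectrum.

\section{Theorem \ref{thmX} implies Theorem \ref{thmP}}\label{secP}

Take $X=\PP(E)$. Then $L$ is $\pi$-ample. The variations $\HH^k(X/C)$ are constant, so their heights vanish.

We compute in rational cohomology, where a product of two classes of positive degree coming from $C$ is zero. With $h:=c_1(\cO_E(1))$, the Euler sequence gives
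$$c(\Omega^1_{X/C})=(1-h)^{N+1}-(1-h)^N\pi^*c_1(E)=(1-\xi)^{N+1}.$$
In particular $\xi^{N+1}=0$, as $\Omega^1_{X/C}$ has rank $N$. If $\varphi$ is the class of a fiber, then $\varphi^2=0$, $\int_X\xi^N\varphi=1$, and $\ell=d\,\xi+\tau\varphi$ for a rational number $\tau$. Multiplying by $\xi^N$ shows that $\tau=\hgt_{int}(H/C)$. Hence every homogeneous polynomial $\Phi$ of degree $N+1$ satisfies
\begin{equation}\label{deriv}
\int_X\Phi(\xi,\ell)=\tau\,\frac{d}{dz}\Phi(1,z)\Big|_{z=d}.
\end{equation}

Since $\gamma_{N+1}=(\ell-\xi)^{N+1}$, equalities \eqref{X1} and \eqref{deriv} give \eqref{P1}. Next, $c_1=-(N+1)\xi$ and $c_N=(N+1)(-\xi)^N$, while $\gamma_N$ is the polynomial $\big((\ell-\xi)^{N+1}-(-\xi)^{N+1}\big)/\ell$. So $c_1\gamma_N-\ell c_N=-(N+1)\Phi(\xi,\ell)$, with
$$\Phi(1,z)=\frac{(z-1)^{N+1}+(-1)^N}{z}+(-1)^Nz.$$
The derivative of this function at $z=d$ is $12\,w_{N,d}$. Thus \eqref{X2} and \eqref{deriv} give \eqref{P2}. \qed

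\section{Auxiliary results}\label{secAux}

\subsection{Griffiths heights}\label{heights}

Let $\V$ be a variation of Hodge structures of geometric origin on a dense open subset of a connected smooth projective curve $B$. Suppose first that its local monodromies are unipotent. Let $\overline\cV$ be Deligne's extension of the underlying flat bundle, whose residues are nilpotent \cite{Del70}. The Hodge filtration extends to a filtration $F$ of $\overline\cV$ by subbundles, and
$$\hgt_{GK}(\V):=\sum_p p\,\deg \gr_F^p\,\overline\cV.$$
The residue theorem gives $\deg\overline\cV=0$, so this number is unchanged by Tate twists. In general,
$$\hgt_{GK,stab}(\V):=\hgt_{GK}(\sigma^*\V)/\deg\sigma,$$
where $\sigma:B'\to B$ is any finite covering that makes the local monodromies unipotent.

\subsection{Riemann--Roch for a semistable pencil}\label{semistable}

Let $Y$ be smooth and projective of pure dimension $n+1$. Let $g:Y\to B$ be a morphism that is smooth outside a finite set $\Delta_B\subset B$. We assume that
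\begin{equation}\label{ss}
D:=g^*\Delta_B=D_1+D_2,
\end{equation}
where $D_1$ and $D_2$ are smooth divisors, possibly empty or disconnected, that meet transversally along $S:=D_1\cap D_2$. The sheaf of relative logarithmic differentials
$$\omega:=\Omega^1_Y(\log D)\big/g^*\Omega^1_B(\log\Delta_B)$$
is locally free of rank $n$. Write $\HH^k(Y/B)$ for the variation of Hodge structures on the $k$-th cohomology of the smooth fibers.

We use the following theorem of Steenbrink (\cite{Ste76, Ste77}; see also \cite[Chapter 11]{PS08}): \emph{the local monodromies of $\HH^{p+q}(Y/B)$ are unipotent, and the $p$-th graded piece of its Deligne extension is $R^qg_*\Lambda^p\omega$.}

\begin{proposition}\label{RR}
Under these assumptions,
$$12\sum_k(-1)^{n-k}\,\hgt_{GK}\big(\HH^k(Y/B)\big)=\int_Yc_1(\omega)\,c_n(\omega)+\int_Sc_{n-1}(\omega).$$
\end{proposition}

\begin{proof}
Put $T_g:=[T_Y]-[g^*T_B]\in K^0(Y)$. By Steenbrink's theorem and Grothendieck--Riemann--Roch \cite[Theorem 15.2]{Ful98},
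\begin{equation}\label{GRR}
\sum_k(-1)^k\,\hgt_{GK}\big(\HH^k(Y/B)\big)=\int_Y\sum_p(-1)^p\,p\;\ch(\Lambda^p\omega)\,\Td(T_g).
\end{equation}

Let $r_1,\dots,r_n$ be the Chern roots of $\omega$. Apply $y\,\partial_y$ at $y=-1$ to $\sum_py^p\,\ch(\Lambda^p\omega)=\prod_i(1+ye^{r_i})$, and multiply by $\Td(\omega^\vee)=\prod_ir_i/(e^{r_i}-1)$. This gives
\begin{equation}\label{LW}
\begin{aligned}
\sum_p(-1)^{n-p}\,p\;\ch(\Lambda^p\omega)\,\Td(\omega^\vee)&=\sum_i\frac{r_i}{1-e^{-r_i}}\prod_{j\neq i}r_j\\
&=c_{n-1}(\omega)+\frac n2\,c_n(\omega)+\frac1{12}\,c_1(\omega)c_n(\omega).
\end{aligned}
\end{equation}

The residue sequences on $Y$ and $B$ give $[\Omega^1_Y]-[g^*\Omega^1_B]=[\omega]+[\cO_D]-[\cO_{D_1}]-[\cO_{D_2}]$. Dualizing, we get
$$T_g=[\omega^\vee]+[\cO(D_1)]+[\cO(D_2)]-[\cO(D_1+D_2)]-[\cO].$$
Since $\log\big(r/(1-e^{-r})\big)=r/2-r^2/24+\cdots$, it follows that
$$\Td(T_g)=\Td(\omega^\vee)\Big(1+\frac1{12}[S]+\text{terms of codimension}\geq3\Big).$$
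Substituting this and \eqref{LW} into \eqref{GRR} proves the proposition.
\end{proof}

\subsection{A numerical identity}

Define integers $a_k=a_k(\delta)$ by
$$\frac{(1-z)^N}{1-\delta z}=\sum_{k\geq0}a_kz^k,\qquad a_{-1}:=0.$$
Then $a_1=\delta-N$, and $a_N=(\delta-1)^N$ by the binomial formula. The recursion $a_k=\delta a_{k-1}+(-1)^k\binom Nk$ gives
$$a_{N-1}=\frac{(\delta-1)^N-(-1)^N}{\delta},\qquad a_{N-2}=\frac{a_{N-1}+(-1)^NN}{\delta}.$$
Comparing with \eqref{w}, we find
\begin{equation}\label{aw}
a_N-a_1a_{N-1}+a_{N-2}=(-1)^N+Na_{N-1}+a_{N-2}=12\,w_{N,\delta}.
\end{equation}

\section{A semistable model of $H$ and its logarithmic differentials}\label{secModel}

\subsection{The local equation of $H$}\label{local}

Let $P\in\Sigma$ and $\delta:=\delta_P$. Choose analytic coordinates $(t,x_1,\dots,x_N)$ on $X$ centered at $P$, where $t$ is a coordinate on $C$. As $H$ is smooth and tangent to the fiber at $P$, it is locally a graph
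\begin{equation}\label{graph}
t=f(x),\qquad f=F+(\text{terms of order}>\delta),
\end{equation}
with $F$ homogeneous of degree $\delta$. By Euler's relation, condition (iii) means that
\begin{equation}\label{nondeg}
\partial_1F,\dots,\partial_NF\ \text{ have no common zero in }\PP^{N-1}.
\end{equation}
The conormal map
\begin{equation}\label{conormal}
L^\vee_{|H}\lra\Omega^1_{X/C|H}
\end{equation}
sends the local generator $f(x)-t$ to $\sum_i\partial_if\,dx_i$. It vanishes exactly on $\Sigma$, and its cokernel is $\Omega^1_{H/C}$.

\subsection{The covering and the blow-up}\label{cover}

Given positive integers $(e_b)_{b\in\Delta}$, there is a finite covering $\sigma:C'\to C$, with $C'$ smooth and connected, whose ramification index is $e_b$ at every point above $b$. Indeed, take a common multiple $r$ of the $e_b$, and adjoin to $\C(C)$ an $r$-th root of a function that has order $r/e_b$ at each $b\in\Delta$. By (ii) we may, and do, take $e_{\pi(P)}=\delta_P$ for all $P\in\Sigma$.

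Let $H':=H\times_CC'$, and let $\Sigma'\subset H'$ be the set of points above $\Sigma$. For $Q\in\Sigma'$ above $P$, put $\delta_Q:=\delta_P$ and $e_Q:=e_{\pi(P)}$. For each $P\in\Sigma$ we have
\begin{equation}\label{count}
\sum_{Q\mapsto P}e_Q=\deg\sigma.
\end{equation}
Let $Y$ be the blow-up of $H'$ at the points of $\Sigma'$, with its natural maps $g:Y\to C'$ and $\rho:Y\to X$. Let $Z_Q$ be the exceptional divisor above $Q$, and put $z_Q:=c_1(\cO_Y(-Z_Q))$.

\subsection{The exact sequence}

\begin{proposition}\label{model}
\begin{enumerate}[(a)]
\item The variety $Y$ is smooth, and $g$ satisfies the assumptions of \ref{semistable} for the set $\sigma^{-1}(\Delta)$. Its double locus $S$ is the disjoint union of subvarieties $S_Q$ contained in $Z_Q$.
\item We have $\int_Yz_Q^N=-e_Q$. If $N\geq2$, then $\int_{S_Q}z_Q^{N-2}=e_Q$, and if $N=1$, then $S$ is empty.
\item There is an exact sequence of vector bundles on $Y$:
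\begin{equation}\label{key}
0\lra\rho^*L^\vee\Big(\sum_Q\delta_QZ_Q\Big)\lra\rho^*\Omega^1_{X/C}\Big(\sum_QZ_Q\Big)\lra\omega\lra0.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Away from the $Z_Q$, the morphism $g$ is smooth, and \eqref{key} is the pull-back of the exact sequence defined by \eqref{conormal}. So we fix $Q$, put $\delta:=\delta_Q=e_Q$, and work near $Z_Q$.

Choose a coordinate $s$ on $C'$ with $s^\delta=t$. Near $Q$, the equation of $H'$ is $s^\delta=f(x)$. Hence $Z_Q$ is the hypersurface $\{s^\delta=F(x)\}$ in $\PP^N$, and $z_Q$ restricts to its hyperplane class. At every point of this hypersurface some $x_i$ is nonzero. Up to permuting the $x_i$, it is therefore enough to consider the chart
$$x_1=u,\qquad x_i=uy_i\quad(2\leq i\leq N),\qquad s=uv.$$
In this chart, $Z_Q$ is cut out by $u$, and $Y$ has the equation
\begin{equation}\label{chart}
v^\delta=u^{-\delta}f(u,uy)=F(1,y)+O(u).
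\end{equation}

(a) Consider a point of $Z_Q$. If $v\neq0$ there, then \eqref{chart} can be solved for $v$, so $u$ and the $y_i$ are coordinates on $Y$. If $v=0$, then $F(1,y)=0$. By \eqref{nondeg} and Euler's relation, $\partial_iF(1,y)\neq0$ for some $i\geq2$. Then \eqref{chart} can be solved for $y_i$, so $u$, $v$ and the remaining $y_j$ are coordinates on $Y$. As $s=uv$, this proves \eqref{ss}, with $D_1$ the strict transform of the singular fibers and $D_2=\sum_QZ_Q$. It also shows that $S_Q=\{s=F(x)=0\}\subset\PP^N$.

(b) Both $Z_Q$ and, for $N\geq2$, $S_Q$ have degree $\delta$ in $\PP^N$, and $\int_Yz_Q^N=-\int_{Z_Q}z_Q^{N-1}$.

(c) In both cases of (a), the sheaf $\Omega^1_Y(\log D)$ is generated by $du/u$, $dv/v$ and the $dy_i$. In $\omega$ we have $du/u+dv/v=ds/s=0$. So $\omega$ is generated by
$$\frac{du}{u}=\frac{dx_1}{u}\qquad\text{and}\qquad dy_i=\frac{dx_i}{u}-y_i\,\frac{dx_1}{u},$$
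or equivalently by the images of the frame $(dx_1/u,\dots,dx_N/u)$ of $\rho^*\Omega^1_{X/C}(Z_Q)$. Thus the second map of \eqref{key} extends across $Z_Q$ as a surjection.

The first map sends the generator $u^{-\delta}\otimes(f(x)-t)$ of $\rho^*L^\vee(\delta Z_Q)$ to
$$u^{-\delta}\sum_i\partial_if\,dx_i=\sum_i\big(\partial_iF(1,y)+O(u)\big)\,\frac{dx_i}{u}.$$
This section is regular, and by \eqref{nondeg} it has no zero on $Z_Q$. The composite of the two maps vanishes on a dense open set, hence everywhere. Since the three bundles have ranks $1$, $N$ and $N-1$, the sequence is exact.
\end{proof}

\section{Proof of Theorem \ref{thmX}}\label{secProof}

\subsection{The cycle of critical points}

The map \eqref{conormal} is a section of the rank $N$ bundle $(\Omega^1_{X/C}\otimes L)_{|H}$, with finite zero set $\Sigma$. Its cycle of zeros therefore represents the top Chern class of this bundle \cite[Example 3.2.16]{Ful98}. The image of that class in $\CH_0(X)$ is
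$$\ell\,c_N(\Omega^1_{X/C}\otimes L)=\sum_{k=0}^N\ell^{N+1-k}c_k=\gamma_{N+1}.$$
The multiplicity of the cycle at $P$ is the intersection number of the $N$ hypersurfaces $\{\partial_if=0\}$. By \eqref{nondeg}, each of them has multiplicity $\delta_P-1$, and their projective tangent cones have no common point. In that case the intersection number is the product of the multiplicities \cite[Section 12.4]{Ful98}, namely $(\delta_P-1)^N$. This proves \eqref{X1}.

\subsection{The Chern numbers of $\omega$}

The divisors $Z_Q$ are pairwise disjoint, and $\rho$ maps each of them to a point. Hence $z_Qz_{Q'}=0$ for $Q\neq Q'$, and $z_Q\,\rho^*\alpha=0$ for every class $\alpha$ of positive codimension on $X$. With these relations, \eqref{key} gives
$$c(\omega)=\rho^*\gamma\cdot\prod_Q\frac{(1-z_Q)^N}{1-\delta_Qz_Q}=\rho^*\gamma+\sum_Q\sum_{k\geq1}a_k(\delta_Q)\,z_Q^k.$$
Using $\rho_*[Y]=(\deg\sigma)[H]$ and Proposition \ref{model}(b), we obtain
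\begin{align*}
\int_Yc_1(\omega)\,c_{N-1}(\omega)&=\deg\sigma\int_X\ell\,\gamma_1\gamma_{N-1}-\sum_Qe_Q\,a_1(\delta_Q)\,a_{N-1}(\delta_Q),\\
\int_Sc_{N-2}(\omega)&=\sum_Qe_Q\,a_{N-2}(\delta_Q).
\end{align*}
These formulas include the cases $N=1$ and $N=2$, because $a_0=1$ and $a_{-1}=0$.

\subsection{End of the proof}

Write
$$h^k(H):=\hgt_{GK,stab}\big(\HH^k(H_\eta/C_\eta)\big),\qquad h^k(X):=\hgt_{GK}\big(\HH^k(X/C)\big).$$
Apply Proposition \ref{RR} to $g$, with $n=N-1$, and divide by $\deg\sigma$. By \eqref{count} and the two formulas above,
$$12\sum_k(-1)^{N-1-k}h^k(H)=\int_X\ell\,\gamma_1\gamma_{N-1}+\sum_{P\in\Sigma}(a_{N-2}-a_1a_{N-1})(\delta_P).$$
From \eqref{rec} and $c_{N+1}=0$ we get
$$\ell\,\gamma_1\gamma_{N-1}=(c_1+\ell)(\gamma_N-c_N)=c_1\gamma_N-\ell c_N-c_1c_N+\gamma_{N+1},$$
and \eqref{X1} gives $\int_X\gamma_{N+1}=\sum_Pa_N(\delta_P)$. By \eqref{aw}, it follows that
\begin{equation}\label{altH}
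\sum_k(-1)^{N-1-k}h^k(H)=\frac1{12}\int_X(c_1\gamma_N-\ell c_N-c_1c_N)+\sum_{P\in\Sigma}w_{N,\delta_P}.
\end{equation}
Applied to the smooth morphism $\pi$, Proposition \ref{RR} reads
\begin{equation}\label{altX}
\sum_k(-1)^{N-k}h^k(X)=\frac1{12}\int_Xc_1c_N.
\end{equation}

Now assume that $L$ is $\pi$-ample. Over $C\setminus\Delta$, the weak Lefschetz theorem \cite[Theorem 3.1.17]{Laz04} says that restriction is an isomorphism $\HH^k(X/C)\to\HH^k(H/C)$ for $k<N-1$. By Poincar\'e duality, the Gysin map $\HH^k(H/C)\to\HH^{k+2}(X/C)(1)$ is an isomorphism for $k>N-1$. Since Tate twists do not change heights,
$$h^k(H)=h^k(X)\quad(k<N-1),\qquad h^k(H)=h^{k+2}(X)\quad(k>N-1).$$
When \eqref{altH} and \eqref{altX} are added, these terms cancel in pairs. What remains is
$$h^{N-1}(H)-h^{N-1}(X)+h^N(X)-h^{N+1}(X)=\frac1{12}\int_X(c_1\gamma_N-\ell c_N)+\sum_{P\in\Sigma}w_{N,\delta_P},$$
which is \eqref{X2}. \qed

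\section{Singular points of different multiplicities in one fiber}\label{secExtra}

\begin{proposition}
Theorem \ref{thmX} holds without condition (ii). Hence Theorem \ref{thmP} holds without the assumption that the critical points lie in distinct fibers.
\end{proposition}

\begin{proof}
In \ref{cover}, take for $e_b$ a common multiple of the multiplicities that occur above $b$. Section \ref{secProof} applies unchanged to any projective modification $Y$ of $H'$ above $\Sigma'$ for which Proposition \ref{model} holds, with divisors $Z_Q$ supported above the points $Q$. We construct such a modification.

Near $Q$, the hypersurface $H'\subset X\times_CC'$ has the equation $s^{k\delta}=f(x)$, where $\delta:=\delta_Q$ and $k:=e_Q/\delta$. For $j=0,\dots,k-1$ in turn, blow up the ambient space at the origin of the coordinates $(s,x/s^j)$, and call the exceptional divisor $W_{j+1}$. Let $W_0$ be the strict transform of the fiber, and $Y$ that of $H'$. The origin of the coordinates $(s,x/s^k)$ does not lie on $Y$. So, up to permuting the $x_i$, each point of $Y$ above $Q$ lies in one of the charts
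$$x_1=s^ju,\qquad x_i=x_1y_i\quad(2\leq i\leq N),\qquad s=uv\qquad(0\leq j<k).$$
There $W_{j+1}=\{u=0\}$ and $W_j=\{v=0\}$, and $Y$ has the equation
$$(u^{k-j-1}v^{k-j})^\delta=x_1^{-\delta}f(x)=F(1,y)+O(x_1).$$
Let $Z_Q$ be the divisor on $Y$ with local equation $x_1$, so that $Z_Q=\sum_jj\,W_{j|Y}$.

(a) Consider a point of $Z_Q$. If the left-hand side of the equation vanishes there, then $F(1,y)=0$, and we solve for some $y_i$ as before. Otherwise $j=k-1$, $u=0$ and $v\neq0$, and we solve for $v$. So $Y$ is smooth, and \eqref{ss} holds when the $W_j\cap Y$ are grouped according to the parity of $j$. The part $S_Q$ of the double locus above $Q$ is the disjoint union of the $k$ subvarieties $W_j\cap W_{j+1}\cap Y$.

(b) On $Z_Q$, the class $z_Q$ is the pull-back of the hyperplane class under the morphism $(x_1:\dots:x_N)$ to $\PP^{N-1}$. This morphism maps each $W_j\cap W_{j+1}\cap Y$ isomorphically onto $\{F=0\}$. It maps $W_j\cap Y$ into $\{F=0\}$ for $1\leq j<k$, and it has degree $\delta$ on $W_k\cap Y$. Hence $\int_Yz_Q^N=-k\delta$ and, for $N\geq2$, $\int_{S_Q}z_Q^{N-2}=k\delta$.

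(c) In $\omega$ we have $dx_1/x_1=j\,ds/s+du/u=du/u$. So $\omega$ is generated by the $dx_i/x_1$, and the proof of Proposition \ref{model}(c) applies with $x_1$ in place of $u$.
\end{proof}

\begin{thebibliography}{BCOV94}

\bibitem[BKL26]{BKL26}
E.~Becerra, L.~Katzarkov, and E.~Lupercio.
\newblock The geometry of spectral variance.
\newblock arXiv:2612.15244, 2026.

\bibitem[BCOV94]{BCOV94}
M.~Bershadsky, S.~Cecotti, H.~Ooguri, and C.~Vafa.
\newblock Kodaira--Spencer theory of gravity and exact results for quantum string amplitudes.
\newblock {\em Comm. Math. Phys.}, 165:311--427, 1994.

\bibitem[Del70]{Del70}
P.~Deligne.
\newblock {\em \'Equations diff\'erentielles \`a points singuliers r\'eguliers}.
\newblock Lecture Notes in Mathematics 163. Springer, 1970.

\bibitem[EF26]{EF26}
D.~Eriksson and G.~Freixas i Montplet.
\newblock Spectrum of singularities, analytic torsion and Calabi--Yau degenerations.
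\newblock arXiv:2609.12849, 2026.

\bibitem[EFM21]{EFM21}
D.~Eriksson, G.~Freixas i Montplet, and C.~Mourougane.
\newblock BCOV invariants of Calabi--Yau manifolds and degenerations of Hodge structures.
\newblock {\em Duke Math. J.}, 170:379--454, 2021.

\bibitem[Ful98]{Ful98}
W.~Fulton.
\newblock {\em Intersection theory}.
\newblock Springer, second edition, 1998.

\bibitem[Laz04]{Laz04}
R.~Lazarsfeld.
\newblock {\em Positivity in algebraic geometry I}.
\newblock Springer, 2004.

\bibitem[LW90]{LW90}
A.~Libgober and J.~Wood.
\newblock Uniqueness of the complex structure on K\"ahler manifolds of certain homotopy types.
\newblock {\em J. Differential Geom.}, 32:139--154, 1990.

\bibitem[Mor24]{Mor24}
T.~Mordant.
\newblock Griffiths heights and pencils of hypersurfaces.
\newblock arXiv:2212.11019v3, 2024.

\bibitem[Mor25a]{Mor25a}
T.~Mordant.
\newblock Pencils of projective hypersurfaces, Griffiths heights and geometric invariant theory.~I.
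\newblock arXiv:2506.15334, 2025.

\bibitem[Mor25b]{Mor25b}
T.~Mordant.
\newblock Pencils of projective hypersurfaces, Griffiths heights and geometric invariant theory.~II. Hypersurfaces with semihomogeneous singularities.
\newblock arXiv:2506.22126, 2025.

\bibitem[Mum77]{Mum77}
D.~Mumford.
\newblock Stability of projective varieties.
\newblock {\em Enseign. Math. (2)}, 23:39--110, 1977.

\bibitem[Par26]{Par26}
S.~G. Park.
\newblock Indeterminacy of period map and Griffiths heights for hypersurfaces.
\newblock arXiv:2610.34429, 2026.

\bibitem[PS08]{PS08}
C.~Peters and J.~Steenbrink.
\newblock {\em Mixed Hodge structures}.
\newblock Springer, 2008.

\bibitem[Ste76]{Ste76}
J.~Steenbrink.
\newblock Limits of Hodge structures.
\newblock {\em Invent. Math.}, 31:229--257, 1976.

\bibitem[Ste77]{Ste77}
J.~Steenbrink.
\newblock Mixed Hodge structure on the vanishing cohomology.
\newblock In {\em Real and complex singularities (Oslo, 1976)}, pages 525--563. Sijthoff and Noordhoff, 1977.

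\end{thebibliography}

\end{document}
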